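# Sharp Rellich and Hardy–Rellich inequalities in $L^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d$ be the distance to the boundary of a domain in $\mathbb R^N$, $N\ge2$. For $p\ne2$, the best constant in $\|\Delta u\|_p\ge R\|u/d^2\|_p$ has been unknown even for a half-space. We prove that it equals the one-dimensional constant $(p-1)(2p-1)/p^2$ on half-spaces for $1<p\le 5/2$, on all convex domains for $2\le p\le5/2$, and on mean convex domains for $p$ near $2$. We also prove that it is strictly smaller for large $p$, on every convex or $C^1$ domain. The Hardy–Rellich inequality $\|\Delta u\|_p\ge C\|\nabla u/|x|\|_p$ behaves in the same way. The radial constant $N(p-1)/p$ is sharp for $1<p\le5/2$ in sufficiently high dimensions, and fails in every dimension $N>p$ when $p\ge5$.

## 1. Introduction

Sharp second-order inequalities of Hardy type are well understood in $L^2$, where orthogonal decompositions are available. For instance, Berchio and Caldiroli [7] use the Emden–Fowler transform and eigenfunction expansions to compute the weighted Hardy–Rellich constants of cones. We treat two basic $L^p$ problems in which these decompositions are of no use.

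Functions are real-valued, $1<p<\infty$, and
$$q=\frac p{p-1},\qquad A=2-\frac1p,\qquad \Lambda_p=\frac Aq=\frac{(p-1)(2p-1)}{p^2}.$$

### Distance to the boundary

For a domain $\Omega\subsetneq\mathbb R^N$, let $d=\operatorname{dist}(\cdot,\partial\Omega)$ and
$$R_p(\Omega)=\inf_{0\ne u\in C_c^\infty(\Omega)}\frac{\|\Delta u\|_p}{\|u/d^2\|_p}.$$
Classically, $R_p((0,\infty))=\Lambda_p$. Owen [14] proved that $R_2(\Omega)=\Lambda_2$ for convex $\Omega$; see also Barbatis and Tertikas [5]. For $p\neq2$ one obtains lower bounds by passing through the full Hessian and the Calderón–Zygmund inequality, which costs a constant. See [3], and [9] for recent related $L^p$ inequalities.

In [2], Barbatis raised the question whether $R_p(\Omega)\ge\Lambda_p$ on smooth bounded convex domains. Determining $R_p$ on mean convex domains is part of Problem 3 in his survey [3]. Both [3] and [4] note that the constant is unknown for $p\ne2$ even for the half-space $\mathbb R^N_+$.

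**Theorem 1.** *Let $N\ge2$.*

*(a) $R_p(\mathbb R^N_+)=\Lambda_p$ for $1<p\le5/2$.*

*(b) $R_p(\Omega)=\Lambda_p$ for every convex $\Omega$ and $2\le p\le 5/2$.*

*(c) There is an absolute constant $\varepsilon_0>0$ such that $R_p(\Omega)=\Lambda_p$ for $|p-2|\le\varepsilon_0$, whenever $\Omega$ is convex or is a bounded mean convex $C^2$ domain.*

*(d) If $p\ge200$, then $R_p(\Omega)<\Lambda_p$ for every convex domain and every $C^1$ domain.*

Thus the answer to the question in [2] is positive on an interval of exponents around $2$ and negative in general.

### Distance to a point

For $1<p<N$, let
$$C_{N,p}=\inf_{0\ne u\in C_c^\infty(\mathbb R^N\setminus\{0\})}\frac{\|\Delta u\|_p}{\|\nabla u/|x|\|_p}.$$
On radial functions this is a one-dimensional Hardy inequality with constant $N/q$ (see, for example, [13]). Tertikas and Zographopoulos [16] proved that $C_{N,2}=N/2$ for $N\ge5$. For $p=2$, lower dimensions, weights and cones are treated in [6, 7, 8, 11]. Davies and Hinz [10] found the sharp $L^p$ constant with $u/|x|^2$ in place of $\nabla u/|x|$, for $N>2p$. To our knowledge, $C_{N,p}$ was not known for any $p\ne2$.

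**Theorem 2.**

*(a) $C_{N,p}=N/q$ if $1<p\le2$ and $N\ge4p$. In particular this holds for all $1<p\le2$ when $N\ge8$.*

*(b) $C_{N,p}=N/q$ if $2\le p\le5/2$ and $N\ge15$.*

*(c) $C_{N,p}<N/q$ whenever $5\le p<N$.*

We have not optimized the numerical ranges, and we do not locate the exact transitions in $p$. The case of general convex domains with $1<p<2-\varepsilon_0$ also remains open.

The positive parts of Theorem 1 use three arguments. On the half-space, an intertwining identity of Darboux type reduces the problem to the norm of "identity minus Hardy operator" (§3). For $p\ge2$ we combine a Bochner identity weighted by $|\nabla u|^{p-2}$, familiar from the regularity theory of the $p$-Laplacian, with two identities of Pohozaev type (§4). On mean convex domains we use stability estimates for the inequality and for its dual (§5).

### Notation

For a scalar or vector $\xi$, write $\xi^{\langle r\rangle}=|\xi|^{r-1}\xi$. Put $e=\nabla d$, so that $|e|=1$ a.e.

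If $\Omega$ is convex, then $d$ is concave. If $\Omega$ is bounded, $C^2$ and mean convex, then $\Delta d\le0$ in the sense of distributions [12]. In both cases $\int e\cdot\nabla\psi\ge0$ for compactly supported Lipschitz $\psi\ge0$. The choice $\psi=|u|^pd^{1-2p}$ gives the usual Hardy inequality:
$$\int u^{\langle p-1\rangle}d^{1-2p}\,e\cdot\nabla u\ge A\int\frac{|u|^p}{d^{2p}},\qquad\text{hence}\qquad \Big\|\frac{e\cdot\nabla u}d\Big\|_p\ge A\Big\|\frac u{d^2}\Big\|_p. \tag{1}$$

## 2. Upper bounds and the counterexample

Write points of $\mathbb R^N_+$ as $(y,x)$ with $x>0$. Let $\Omega$ be convex or $C^1$. Then $\Omega$ has a boundary point $z$ at which, in suitable coordinates, $z+\varepsilon(y,x)\in\Omega$ for small $\varepsilon$ and $\varepsilon^{-1}d(z+\varepsilon(y,x))\to x$, locally uniformly in $\mathbb R^N_+$. In the convex case, take a point touched by an interior ball. Rescaling test functions gives $R_p(\Omega)\le R_p(\mathbb R^N_+)$.

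Now take $u=\phi(x)\cos(ky_1)\zeta(\varepsilon y)$, with $\phi$ and $\zeta$ smooth and compactly supported, and let $\varepsilon\to0$. This gives
$$R_p(\Omega)\le R_p(\mathbb R^N_+)\le\frac{\|\phi''-k^2\phi\|_p}{\|\phi/x^2\|_p}. \tag{2}$$
By density and the one-dimensional Rellich inequality, (2) holds for all nonzero $\phi\in W^{2,p}_0(0,\infty)$. Taking $k=0$ shows that $R_p(\Omega)\le\Lambda_p$. So in Theorem 1(a)–(c) only the lower bounds need proof.

**Proof of Theorem 1(d).** Let $x_1=\log(39/20)$ and $x_2=\log39$, and set
$$F=\mathbf 1_{(0,x_1)}-\mathbf 1_{(x_1,x_2)},\qquad \phi(x)=\int_0^x\sinh(x-t)F(t)\,dt.$$
Then $\phi''-\phi=F$ and $\phi(0)=\phi'(0)=0$. Since
$$\int_0^\infty e^{-t}F(t)\,dt=1-\tfrac{40}{39}+\tfrac1{39}=0,$$
the function $\phi$ is a multiple of $e^{-x}$ for $x>x_2$. Hence $\phi\in W_0^{2,p}(0,\infty)$, and $\|\phi''-\phi\|_p^p=x_2<4$.

Since $x_1>2/3$, on $[3/5,2/3]$ we have $\phi=\cosh x-1$. There $2\phi/x^2\ge1+x^2/12\ge1.03$. The quantity $(\Lambda_p/2)^p=(1-\frac1p)^p(1-\frac1{2p})^p$ increases with $p$ and exceeds $1/5$ at $p=10$. Therefore, for $p\ge200$,
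$$\Lambda_p^p\,\|\phi/x^2\|_p^p\ge\frac15\cdot\frac1{15}\cdot1.03^{200}>\frac{360}{75}>4.$$
Apply (2) with $k=1$. ∎

## 3. The half-space for $1<p\le2$

Let $Hg(x)=\frac1x\int_0^xg$. The following bound is due to Bañuelos and Janakiraman [1]; see also [15]. We include a proof, based on a pointwise inequality of Burkholder type.

**Lemma 3.** *If $1<p\le2$ and $g\in C_c(0,\infty)$, then $(p-1)\|g-Hg\|_p\le\|g\|_p$.*

*Proof.* Put $\beta=p-1$ and $Y=Hg/q$. The identity $\int(x|Hg|^p)'=0$ says that $\int Y^{\langle\beta\rangle}(Y-g)=0$. Since $pY-\beta g=\beta(Hg-g)$, it suffices to show that
$$|pY-\beta g|^p-|g|^p\le p^2\,Y^{\langle\beta\rangle}(Y-g)$$
for all real $Y$ and $g$. This is clear if $Y=0$ or $p=2$. Otherwise, by homogeneity, take $Y=1$ and $g=1+t$. We must show that $\Phi(t)=|1+t|^p-|1-\beta t|^p-p^2t\ge0$.

We have $\Phi(0)=0$ and $\Phi'=pJ$, where
$$J(t)=(1+t)^{\langle\beta\rangle}+\beta(1-\beta t)^{\langle\beta\rangle}-p,\qquad J(0)=0.$$
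Let $\gamma=\beta^{1/(1-\beta)}<\beta$. The function $J$ decreases only where $|1-\beta t|<\gamma^2|1+t|$. This set is an interval $(t_0,t_1)\subset(0,\infty)$ with $1+t_1=p/(\beta-\gamma^2)$. It is therefore enough to show that $J(t_1)\ge0$.

Substitution gives $J(t_1)=p[\gamma(1+t_1)]^{\beta-1}-p$. So we need $p\gamma\le\beta-\gamma^2$. With $L=\beta/\gamma$, this reads $L\ge p+\beta/L$. Now $\log L=\frac\beta{1-\beta}\log\frac1\beta\ge\frac{2\beta}p$, and hence
$$L\ge1+\frac{2\beta}p+\frac{2\beta^2}{p^2}\ge p+\frac\beta p\ge p+\frac\beta L.\qquad∎$$

**Proof of Theorem 1(a) for $p\le2$.** Let $u\in C_c^\infty(\mathbb R^N_+)$, and let $H$ act in the variable $x$. Set
$$P=Hu,\qquad U=u-P,\qquad F=(I-H)\Delta u.$$
We have $P_x=U/x$, $P_{xx}=u_x/x-2U/x^2$ and $H(u_{xx})=u_x/x$. Since $H$ commutes with $\Delta_y$,
$$\Delta U-\frac{2U}{x^2}=F. \tag{3}$$

Put $z=x^{-A}U$. This function vanishes for small $x$ and for large $|y|$, and equals $c(y)x^{-A-1}$ for large $x$. Since $2-A(A-1)=(1+A)/p$, equation (3) becomes
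$$-\operatorname{div}(x\nabla z)-(2A-1)z_x+\frac{1+A}p\,\frac zx=-x^{1-A}F.$$
Multiply by $z(z^2+\varepsilon^2)^{(p-2)/2}$, which is an increasing function of $z$, and integrate. The first term gives a nonnegative contribution, and the second gives zero. Let $\varepsilon\to0$; the integrand on the right is $O(x^{2-3p})$ at infinity, uniformly in $\varepsilon$. We obtain
$$\frac{1+A}p\int\Big|\frac U{x^2}\Big|^p\le\int|F|\Big|\frac U{x^2}\Big|^{p-1},\qquad\text{so}\qquad\Big\|\frac U{x^2}\Big\|_p\le\frac p{1+A}\|F\|_p.$$
The one-dimensional Hardy inequality gives $A\|P/x^2\|_p\le\|P_x/x\|_p=\|U/x^2\|_p$. Using $u=U+P$, and applying Lemma 3 for each $y$, we conclude that
$$\Big\|\frac u{x^2}\Big\|_p\le\frac{1+A}A\Big\|\frac U{x^2}\Big\|_p\le\frac pA\|F\|_p\le\frac qA\|\Delta u\|_p.\qquad∎$$

The rest of (a) is contained in (b).

## 4. Convex domains for $p\ge2$

Let $m=p-2\ge0$. For now, $d$ is either the distance to $\partial\Omega$ or the function $|x|$ on $\mathbb R^N\setminus\{0\}$. Fix a nonzero test function $u$ and put $V=\nabla u$. Let $\mathbb E$ denote the mean with respect to the probability measure proportional to $|V|^pd^{-p}\,dx$.

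Where $V\neq0$, define
$$\nu=\frac V{|V|},\quad S=\frac{d\,D^2u}{|V|},\quad f=\operatorname{tr}S,\quad h=\nu\cdot S\nu,\quad c=e\cdot\nu,\quad\sigma^2=1-c^2.$$
Recall that $D^2u=0$ a.e. on $\{V=0\}$. Summing over repeated indices, direct differentiation gives
$$\begin{aligned}
\operatorname{div}\big(d^{-m}|V|^m(V\Delta u-D^2u\,V)\big)&=|V|^pd^{-p}J_0,\\
e\cdot\nabla\big(d^{1-p}|V|^p\big)&=|V|^pd^{-p}J_1,\\
e_j\,\partial_i\big(d^{1-p}|V|^mV_iV_j\big)&=|V|^pd^{-p}J_2,
\end{aligned}$$
where
$$\begin{aligned}
J_0&=f^2-|S|^2+m\big(fh-|S\nu|^2-cf+e\cdot S\nu\big),\\
J_1&=1-p+p\,e\cdot S\nu,\\
J_2&=(1-p)c^2+cf+mch+e\cdot S\nu.
\end{aligned}$$
The differentiated fields are Lipschitz with compact support. Thus $\mathbb EJ_0=0$, and integration by parts shows that:

- $\mathbb EJ_1\ge0$ if $\Delta d\le0$;
- $\mathbb EJ_2\ge0$ if $d$ is concave;
- $\mathbb EJ_1=1-N$ and $\mathbb EJ_2=-\mathbb E\sigma^2$ if $d=|x|$.

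Write $S\nu=h\nu+g$ with $g\perp\nu$, and let $S'$ be the compression of $S$ to $\nu^\perp$. Then
$$|S|^2=h^2+2|g|^2+|S'|^2,\qquad \operatorname{tr}S'=f-h,\qquad |g\cdot e|\le|g||\sigma|.$$
For real $\lambda,\mu$, put $\kappa=m+p\lambda+\mu$. In $J_0+\lambda J_1+\mu J_2$, the terms containing $g$ are $-p|g|^2+\kappa\,g\cdot e\le\kappa^2\sigma^2/(4p)$. Hence
$$\begin{aligned}
J_0+\lambda J_1+\mu J_2\le{}& f^2-(p-1)h^2+\big(mf+(\kappa+m\mu)c\big)h-|S'|^2\\
&+(\mu-m)cf+\frac{\kappa^2}{4p}\sigma^2-(p-1)(\lambda+\mu c^2).
\end{aligned}\tag{4}$$

**Lemma 4.** *Let $p\ge2$ and $z=qf$. Suppose that either $d$ is concave and $0\le\mu\le\frac1{p-1}$, or $\Delta d\le0$ and $\mu=0$. Then*
$$\mathbb E\Big[z^2-1+\frac{2m-4\mu}p(1-cz)+\Big(4\mu-\frac1p\Big)\sigma^2\Big]\ge0. \tag{5}$$

*Proof.* Take $\lambda=(1-(p-1)\mu)/p\ge0$. The left side of (4) then has nonnegative mean. Moreover
$$\kappa+m\mu=p-1,\qquad 0\le\kappa\le p-1,\qquad \lambda+\mu=(1+\mu)/p.$$
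Drop $-|S'|^2$ and maximize over $h$. The right side of (4) is at most
$$\frac{p^2f^2}{4(p-1)}+\Big(\mu-\frac m2\Big)cf+\frac{p-1}4c^2+\frac{(p-1)^2}{4p}\sigma^2-(p-1)\Big(\frac{1+\mu}p-\mu\sigma^2\Big).$$
This equals $(p-1)/4$ times the bracket in (5). ∎

**Proof of Theorem 1(b).** Take $\mu=m/2$. For $p\le5/2$ this choice is admissible, and $2m-\frac1p\le\frac2p$. By (5),
$$(\mathbb E|z|^p)^{2/p}\ge\mathbb Ez^2\ge1-\frac2p\,\mathbb E\sigma^2\ge(1-\mathbb E\sigma^2)^{2/p}\ge(\mathbb E|c|^p)^{2/p}.$$
This says that $q\|\Delta u\|_p\ge\|e\cdot\nabla u/d\|_p$. Now apply (1). ∎

## 5. Mean convex domains

We prove Theorem 1(c). In this section, $\lesssim$ and $\asymp$ involve only absolute constants. Put
$$D_r(\xi,\eta)=|\xi|^r-r\,\xi\cdot\eta^{\langle r-1\rangle}+(r-1)|\eta|^r.$$
We use the standard equivalences
$$D_r(\xi,\eta)\asymp(|\xi|+|\eta|)^{r-2}|\xi-\eta|^2\asymp|\xi^{\langle r/2\rangle}-\eta^{\langle r/2\rangle}|^2,\qquad 2\le r\le3. \tag{6}$$
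Their constants do not depend on the dimension, since two vectors lie in a plane.

### 5.1. Exponents slightly above 2

Let $2\le p\le3$ and $m=p-2$. Set
$$U=\frac u{d^2},\qquad W=\frac{\nabla u}{Ad},\qquad F=\frac{\Delta u}{\Lambda_p}.$$
Suppose for contradiction that $\|U\|_p=1>\|F\|_p$, and let $\delta=\|W\|_p^p-1$. By (1), $\int U^{\langle p-1\rangle}e\cdot W\ge1$. Hence $\delta\ge0$ and $\int D_p(W,Ue)\le\delta$.

Integrating $\Delta u\cdot u^{\langle p-1\rangle}d^{2-2p}$ by parts and using Hölder's inequality gives
$$\int FU^{\langle p-1\rangle}=2p\int U^{\langle p-1\rangle}e\cdot W-(2p-1)\int|U|^m|W|^2\ge1-(2p-1)\delta.$$
Thus $\delta>0$ and $\int D_p(F,U)\lesssim\delta$. By (6) and the triangle inequality, $\int|W|^m|Fe-W|^2\lesssim\delta$.

Since $z=F/|W|$, inequality (5) with $\mu=0$ implies
$$2\int|W|^m(|W|^2-F^2)\le m\int|W|^m|Fe-W|^2.$$
By Young's inequality, the left side is at least $\frac4p\int(|W|^p-|F|^p)\ge\frac4p\delta$. So $\delta\lesssim m\delta$, which is impossible for small $m$.

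### 5.2. Exponents slightly below 2

Let $2<q\le3$ and $\theta=1-2/q$. Note that $p(1+\theta)=2$. We may assume that $\Omega$ is bounded, since an unbounded convex domain can be intersected with a large ball without changing $d$ on the support of a given test function.

For $G\in C_c^\infty(\Omega;\mathbb R^N)$, solve $-\Delta\chi=G$ with $\chi=0$ on $\partial\Omega$. Put $g=q\,d\,G$ and $v=\operatorname{div}\chi$. We claim that, for $\theta$ below an absolute constant,
$$\|v\|_q\le\|g\|_q. \tag{7}$$
This suffices. Indeed $\int g\cdot\nabla u/d=q\int v\Delta u$, and the fields $g$ are dense in $L^q$. So (7) gives $\|\nabla u/d\|_p\le q\|\Delta u\|_p$, and (1) completes the proof.

To prove (7), write $\|\cdot\|$ for the $L^2$ norm and set
$$\omega=\frac\chi{pd},\qquad h=v^{\langle q/2\rangle},\qquad k=\omega^{\langle q/2\rangle},\qquad\rho=|k|,\qquad \mathsf D_i=d\,\partial_i+\tfrac12e_i.$$
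The uniform exterior ball condition gives $|\chi|\le Cd$. Interior estimates then give $|\nabla\chi|+d|D^2\chi|\le C$. So each of $\xi=v,\omega,h,k$ is bounded and locally Lipschitz, with $d\nabla\xi$ bounded. Consequently every flux below is $O(d)$, and no boundary terms occur. On such functions each $\mathsf D_i$ is skew-symmetric, and
$$\tau(\xi):=2\int\xi\cdot e_i\mathsf D_i\xi=\int e\cdot\nabla(d|\xi|^2)\ge0.$$
Suppose for contradiction that $\|v\|_q=1>\|g\|_q$. Then $\|h\|=1$.

**Step 1: the energy of $\chi$.** Test $-\Delta\chi=G$ with $q\,d\,\omega^{\langle q-1\rangle}$. Writing $k=\rho n$ with $|n|=1$, we get
$$\int g\cdot\omega^{\langle q-1\rangle}=\int\big(\rho^2+4|\mathsf D\rho|^2+pq\,d^2\rho^2|\nabla n|^2\big)+\Big(\frac pq+\frac qp\Big)\tau(k).$$
Let $B=2\nabla(dk)=e\otimes k+2\mathsf Dk$. Since $pq\ge4$,
$$\|B\|^2=\|k\|^2+4\|\mathsf Dk\|^2+2\tau(k)\le\int g\cdot\omega^{\langle q-1\rangle}\le\|g\|_q\|k\|^{2/p}. \tag{8}$$
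Put $\delta=1-\|k\|^2$. From (8) we obtain
$$0<1-\|g\|_q^q\le\delta,\quad \|B\|^2\le1-\frac\delta2,\quad 4\|\mathsf Dk\|^2+2\tau(k)\le\delta,\quad\int D_q(g,\omega)\le\delta. \tag{9}$$

**Step 2: $k$ is close to $he$.** Write $k=k_0e+k'$ with $k'\perp e$. Define
$$\tilde h=\operatorname{tr}B=k_0+2\,\mathsf D\cdot k,\qquad E=1-\int h\tilde h.$$
The div–curl identity for $dk\in H^1_0$ reads $\|B\|^2=\|\tilde h\|^2+\frac12\|B-B^T\|^2$. Therefore
$$2E=\|h-\tilde h\|^2+1-\|\tilde h\|^2\ge\|h-\tilde h\|^2+\tfrac12\|B-B^T\|^2+\tfrac12\delta>0.$$
Since $|e\otimes k-k\otimes e|^2=2|k'|^2$, this and (9) give $\|k'\|^2\lesssim E$.

The function $|x|^2-d^2$ is convex, so $-\int d\,e_j\partial_i(k_ik_j)\le\|k\|^2$. Expanding this inequality gives
$$-\int k_0\,\mathsf D\cdot k\le\|k'\|^2+\int k_ie_j\mathsf D_ik_j\le\|k'\|^2+\tfrac12\tau(k)+\sqrt2\,\|k'\|\|\mathsf Dk\|\lesssim E.$$
It follows that
$$4\|\mathsf D\cdot k\|^2=\|\tilde h\|^2-\|k_0\|^2-4\int k_0\,\mathsf D\cdot k\lesssim E.$$
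Altogether,
$$\delta+\|\mathsf Dk\|^2+\|he-k\|^2\lesssim E. \tag{10}$$

**Step 3: the energy of $v$.** Let $Z=|v|^{q/2-1}(g-ve)$. By (6), (9) and (10), we have $\|Z\|^2+\int D_q(g,ve)\lesssim E$. Hence also
$$-q\int h\,e\cdot Z=\int D_q(g,ve)+1-\|g\|_q^q\lesssim E.$$
Testing $\operatorname{div}(\nabla v+G)=0$ with $d^2v^{\langle q-1\rangle}$ gives
$$\int(2\mathsf Dh+Z)\cdot\big(2\mathsf Dh+(2p-1)he\big)=0.$$
Therefore
$$\|\mathsf Dh\|^2+\tau(h)\lesssim E. \tag{11}$$

**Step 4: $E\lesssim\theta E$.** Let $M=\max(|h|,\rho)$ and $\hat k=M^\theta\omega$. By the weighted AM–GM inequality,
$$|\hat k-k|\le\theta(|h|-\rho)_+\le\theta|he-k|.$$
Testing $v=p\operatorname{div}(d\omega)$ with $M^\theta h$ gives
$$\int M^\theta|h|^{2-\theta}=\int\Big(he-p\,\mathsf Dh-p\theta\frac hM\mathsf DM\Big)\cdot\hat k.$$
Subtract $1-E=\int(he-2\mathsf Dh)\cdot k$ and use $2-p=p\theta$. The result is
$$\begin{aligned}
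E={}&\int\big[h^2-M^\theta|h|^{2-\theta}+he\cdot(\hat k-k)\big]-p\int\mathsf Dh\cdot(\hat k-k)\\
&+p\theta\int\mathsf Dh\cdot k-p\theta\int\frac hM\mathsf DM\cdot\hat k.
\end{aligned}$$
We show that each of the four terms is $\lesssim\theta E$, using (10) and (11).

- The first integrand is at most $\theta|h|(|h|-\rho)+\frac\theta2(|h|-\rho)^2$. Where $|h|\ge\rho$ this is immediate. Where $0<|h|<\rho$ it follows from $t^\theta-1\ge\theta\log t\ge\theta[(t-1)-\frac12(t-1)^2]$ with $t=\rho/|h|$. So the first term is at most $\theta(\delta/2+\|he-k\|^2)$.
- The second term is at most $p\theta\|\mathsf Dh\|\|he-k\|$.
- For the third, $\int\mathsf Dh\cdot k=\frac12\tau(h)+\int\mathsf Dh\cdot(k-he)\lesssim E$.
- For the fourth, $|\mathsf DM|\le|\mathsf Dh|+|\mathsf Dk|$ and $|Me-h\hat k/M|\le4|he-k|$. Hence
$$-\int\frac hM\mathsf DM\cdot\hat k=-\tfrac12\tau(M)+\int\mathsf DM\cdot\Big(Me-\frac hM\hat k\Big)\lesssim E.$$

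Thus $0<E\lesssim\theta E$, which is impossible for small $\theta$. This proves (7) and completes the proof of Theorem 1. ∎

## 6. The Hardy–Rellich inequality

We use the Emden–Fowler transform, as in [7, 8]. Put
$$s=N/p,\qquad a=s-2,\qquad b=N-2-a=(p-1)s=N/q.$$
Write $u(r\omega)=r^{-a}w(t,\omega)$ with $t=\log r$. Then $\|\Delta u\|_p=\|f\|_p$ and $\|\nabla u/|x|\|_p=\|X\|_p$, where on the cylinder $\mathbb R\times S^{N-1}$
$$f=-w_{tt}-\Delta_Sw+(a-b)w_t+abw,\qquad X=(w_t-aw,\nabla_Sw).$$
Taking $w=\zeta(\varepsilon t)\varphi(\omega)$ and letting $\varepsilon\to0$ gives
$$C_{N,p}\,\big\|(a^2\varphi^2+|\nabla_S\varphi|^2)^{1/2}\big\|_p\le\|ab\varphi-\Delta_S\varphi\|_p \tag{12}$$
for every smooth $\varphi$ on the sphere. In cases (a) and (b) we have $a>0$, so $\varphi=1$ shows that $C_{N,p}\le b$.

**Proof of Theorem 2(a).** The hypothesis $N\ge4p$ is equivalent to $b\le2(p-1)a$. Let $\rho=(w^2+\varepsilon^2)^{1/2}$, and integrate over a compact piece of the cylinder containing the support of $w$. Put $I=\int\rho^{p-2}|\nabla w|^2$, where $\nabla$ is the full gradient on the cylinder. Note that $\int\rho^{p-2}ww_t=0$. Testing with $\rho^{p-2}w$, as in [10], gives
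$$ab\int\rho^{p-2}w^2+(p-1)I\le\int f\rho^{p-2}w.$$
Next, $|X|^2\le a^2\rho^2-2aww_t+|\nabla w|^2$. Since $t\mapsto t^{p/2}$ is concave,
$$\int|X|^p\le a^p\int\rho^p+\frac p2a^{p-2}I\le a^p\int\rho^p+\frac{pa^{p-1}}b(p-1)I.$$
Combine the two estimates and let $\varepsilon\to0$. By the Hölder and Young inequalities,
$$\|X\|_p^p\le p\,\|f/b\|_p\|aw\|_p^{p-1}-(p-1)\|aw\|_p^p\le\|f/b\|_p^p.\qquad∎$$

The same proof handles power weights. Let $1<p\le2$, $a=N/p+\alpha-2$ and $b=N-2-a$. If $0<b\le2(p-1)a$, then $b$ is the best constant in $\||x|^\alpha\Delta u\|_p\ge b\,\||x|^{\alpha-1}\nabla u\|_p$.

**Proof of Theorem 2(b).** We return to the notation of §4, with $d=|x|$. Choose
$$\lambda=-1-\frac{(p-1)N}2,\qquad\mu=2+\frac{mN}2,\qquad\text{so that}\qquad\kappa=-N\Big(p-1+\frac{m^2}2\Big).$$
The expression $Q=J_0+\lambda(J_1+N-1)+\mu(J_2+\sigma^2)$ has mean zero. From $|S'-cI|^2\ge0$ we get $|S'|^2\ge2c(f-h)-(N-1)c^2$. Inserting this in (4) gives
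$$\begin{aligned}
Q\le{}&f^2-(p-1)h^2+\big(mf-(p-1)(N-2)c\big)h+\frac{m(N-2)}2cf\\
&+\frac{\kappa^2}{4p}\sigma^2+(N-1)c^2+\lambda(N-p)+\mu(1-pc^2).
\end{aligned}$$
When we maximize over $h$, the terms in $cf$ cancel. With $\Gamma=(1+m)(1-m^2)-m^4/4$, we obtain
$$Q\le\frac{p^2}{4(p-1)}(f^2-b^2)-\frac{\Gamma N^2-2p(p+2)(mN+2)}{4p}\,\sigma^2.$$
For $0\le m\le\frac12$ and $N\ge15$, we have $\Gamma\ge1$ and
$$2p(p+2)(mN+2)\le\tfrac{45}2\big(\tfrac N2+2\big)\le N^2.$$
Hence $(\mathbb E|f|^p)^{2/p}\ge\mathbb Ef^2\ge b^2$, which says that $\|\Delta u\|_p\ge b\|\nabla u/|x|\|_p$. ∎

**Proof of Theorem 2(c).** Let $n=N-1$, and normalize the measure on the sphere. For $p\ge2$,
$$\|\omega_1\|_p^2\le\frac{p-1}N,\qquad\big\|(1-\omega_1^2)^{1/2}\big\|_p^2\ge\frac nN. \tag{13}$$
The second bound is Jensen's inequality. For the first, let $\xi$ be a standard Gaussian vector in $\mathbb R^N$. Then $\sqrt N\|\omega_1\|_p\le\|\,|\xi|\,\|_p\|\omega_1\|_p=\|\xi_1\|_p\le\sqrt{p-1}$.

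We claim that
$$C_{N,p}^2\le\frac{4N}n\,a_+b+(p-1)n. \tag{14}$$
If $a\le0$, use $\varphi=\omega_1$ in (12). Here $ab\varphi-\Delta_S\varphi=(ab+n)\varphi$ and $0<(a+1)(b+1)=ab+n\le n$. So (13) gives (14).

If $a>0$, use $\varphi=\cos(k\omega_1+\vartheta)$ with $k^2=ab$. Then
$$ab\varphi-\Delta_S\varphi=k^2(2-\omega_1^2)\cos(k\omega_1+\vartheta)-nk\omega_1\sin(k\omega_1+\vartheta).$$
Drop $a^2\varphi^2$ in (12), take $p$-th powers and average over $\vartheta\in[0,2\pi]$. This yields
$$C_{N,p}^2\,k^2\,\big\|(1-\omega_1^2)^{1/2}\big\|_p^2\le\|4k^4+n^2k^2\omega_1^2\|_{p/2},$$
and (14) again follows from (13).

Finally, let $p\ge5$. Since $s>1$,
$$b^2-(p-1)n=(p-1)(s-1)\big((p-1)s-1\big)\ge(p-1)(s-1)(4s-1)>0.$$
This settles the case $s\le2$. If $s>2$, then $N/n\le4s/(4s-1)$, and therefore
$$\frac{4N}n\,ab\le(p-1)\frac{16s^2(s-2)}{4s-1}<(p-1)(s-1)(4s-1).$$
In both cases (14) gives $C_{N,p}<b$. ∎
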